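# An elementary proof of the Shimomoto–Tavanfar theorem on maximal Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomoto and Tavanfar proved that a quasi-Gorenstein deformation $R$ of a three-dimensional quasi-Gorenstein local ring with $H^2_{\mathfrak m}$ of length one has a maximal Cohen–Macaulay module of rank two, provided $R$ is a quotient of a Gorenstein ring. The module is the first syzygy of $\omega_{R/xR}$ for a suitable $x$. We prove the full statement from three explicit short exact sequences of modules. The proof uses no derived categories, dualizing complexes or spectral sequences, and no reduction to dimension three. It also proves the more general existence theorem of Kawasaki and Xie.

## 1. Introduction

Rings are commutative and Noetherian. A finitely generated module over a $d$-dimensional local ring is *maximal Cohen–Macaulay* (MCM) if it is nonzero and has depth $d$. A local ring $R$ is *quasi-Gorenstein* if it has a canonical module $\omega_R\cong R$.

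We give a new proof of the following result, which is Main Theorem 1 (Theorem 3.2) of [ST]. The results of [ST] on Frobenius pushforwards are independent of it and are not considered here.

**Theorem 1 (Shimomoto–Tavanfar).** *Let $(R,\mathfrak m,k)$ be a quasi-Gorenstein local ring of dimension $d$ that is a homomorphic image of a Gorenstein ring. Suppose there is a possibly empty regular sequence $\mathbf y$ such that $R/\mathbf yR$ is quasi-Gorenstein and Buchsbaum of dimension $3$, and $\ell\big(H^2_{\mathfrak m}(R/\mathbf yR)\big)=1$.*

*Then there is $x\in\operatorname{ann}_R H^{d-1}_{\mathfrak m}(R)$ such that $x,\mathbf y$ is a regular sequence. For every such $x$, the first syzygy of $\omega_{R/xR}$ in its minimal free resolution over $R$ is an MCM $R$-module of rank $2$.*

### Previous proofs

Let $K$ be the deficiency module of $R$ whose Matlis dual is $H^{d-1}_{\mathfrak m}(R)$.

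**Shimomoto and Tavanfar** [ST] find $x$ using attached primes, and reduce to dimension three using results of Tavanfar and Tousi. They then prove $\operatorname{Ext}^2_R(\omega_{R/xR},R)=0$ by studying the $S_2$-ification of $R/xR$, and finish with a diagram chase involving the dualizing complex.

**Xie** [X1] simplified this argument in 2023. That proof keeps the reduction to dimension three and the vanishing of $\operatorname{Ext}^2$, and finishes with a change-of-rings spectral sequence.

**Xie** [X2] gave a second proof in 2026, the simplest earlier one that I know. It shows that a quotient of a Gorenstein ring has an MCM module whenever it has depth $d-1$ and $K$ is cyclic. The syzygy statement is reached in three stages.

1. A generator of $K$ defines a morphism in the derived category from $R$ to a shifted dualizing complex. Biduality shows that its cone is a shifted MCM module [X2, Theorem 1.1].
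2. A separate computation with mapping cones and a chain homotopy identifies this module with the kernel of a map $\omega_R\oplus R\to\omega_{R/xR}$ [X2, Lemma 2.2].
3. A dimension bound for deficiency modules of $S_2$ rings shows that this presentation is minimal when $R$ is quasi-Gorenstein [X2, Proposition 2.6].

**Kawasaki** [Kaw] announced the same general existence theorem for $d\ge3$ in 2023, with cyclicity in the equivalent form $\operatorname{Ext}_R^{d-1}(k,R)\cong k$. I know only the announced statement, not its proof.

### What is new

The contribution of this note is the proof. Write $R=S/I$ with $S$ Gorenstein of dimension $d$. We exhibit the syzygy itself as the kernel of a surjection
$$C\longrightarrow \operatorname{Hom}_S(I,S)$$
of MCM $S$-modules, where $C$ has two explicit generators. The depth lemma then shows that the syzygy is MCM.

This replaces stage 1 above by a calculation with two colon ideals, and makes stage 2 unnecessary. Stage 3 and the choice of $x$ take a few lines each. No result of [ST], [X1], [X2] or [Kaw] is used.

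Several ingredients have earlier sources. The cyclicity hypothesis, its deduction from the hypotheses of Theorem 1, and the map $\omega_R\oplus R\to\omega_{R/xR}$ appear in [X2]. The MCM modules $I$ and $\operatorname{Hom}_S(I,S)$ are used to study $K$ in the introduction of [X1], in an observation credited to Dutta. The module $C$ is an instance of Serre's device of killing an $\operatorname{Ext}^1$ by an extension [Se], and is an MCM approximation of $R$ over $S$ in the sense of [AB].

## 2. Standard facts

Let $(S,\mathfrak n)$ be a Gorenstein local ring of dimension $d$. Write $N^*=\operatorname{Hom}_S(N,S)$, and write $(-)^\vee$ for the Matlis dual, which preserves lengths and annihilators. Depth and local cohomology of a module over a quotient of $S$ can be computed over either ring. We use the following textbook facts about finitely generated modules.

**(F1) Depth lemma** [BH, 1.2.9]. If $0\to N'\to N\to N''\to0$ is exact, then $\operatorname{depth}N'\ge\min\{\operatorname{depth}N,\ \operatorname{depth}N''+1\}$.

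**(F2) Duality** [BS, 11.2.6], [BH, 3.3.10]. One has $H^{d-i}_{\mathfrak n}(N)\cong\operatorname{Ext}^i_S(N,S)^\vee$. A nonzero module $N$ is MCM if and only if $\operatorname{Ext}_S^i(N,S)=0$ for all $i>0$. In that case $N^*$ is also MCM.

**(F3) Canonical modules.** If $\dim S/I=d$, then $\omega_{S/I}=(S/I)^*=(0:_SI)\ne0$. This is the kernel of a map of free $S$-modules, so it has depth at least $\min\{2,d\}$ by (F1).

**(F4) Prime avoidance for cosets** [Kap, Theorem 124]. If an ideal $sS+I$ lies in none of finitely many given primes, then some element of $s+I$ lies in none of them.

## 3. The construction

**Proposition 2.** *Let $S$ be a Gorenstein local ring of dimension $d$, and let $R=S/I$ have dimension $d$ and depth $d-1$. Suppose that $K=\operatorname{Ext}^1_S(R,S)$ is cyclic, and let $x$ be a nonzerodivisor of $S$ with $xK=0$. Then there is an exact sequence of $R$-modules*
$$0\longrightarrow M\longrightarrow\omega_R\oplus R\longrightarrow\omega_{R/xR}\longrightarrow0$$
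*in which $M$ is MCM.*

*Proof.* Put $\mathfrak a=(0:_SI)$ and $\mathfrak b=(xS:_SI)$. Since $K\neq0$, the element $x$ is a nonunit. So $S/xS$ is Gorenstein of dimension $d-1=\dim R/xR$, and (F3) gives
$$\omega_R=\mathfrak a,\qquad \omega_{R/xR}=\mathfrak b/xS.$$

**Two generators of $I^*$.** Let $\iota\in I^*$ be the inclusion. Dualizing $0\to I\to S\to R\to0$ gives $K=I^*/S\iota$. For $b\in\mathfrak b$, let $b/x\in I^*$ be the map $i\mapsto bi/x$. It is zero exactly when $b\in\mathfrak a$. Every $f\in I^*$ has this form, because $xK=0$ gives $xf=b\iota$ for some $b\in S$. Thus $b\mapsto b/x$ induces an isomorphism $\mathfrak b/\mathfrak a\cong I^*$, which sends $x$ to $\iota$.

Choose $w\in\mathfrak b$ such that the class of $w/x$ generates $K$. Then
$$I^*=S\iota+S\,(w/x),\qquad\text{equivalently}\qquad \mathfrak b=\mathfrak a+xS+wS.\tag{1}$$

**Three exact sequences.** Since $wI\subseteq xS$, we may define
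$$C=\{(s,\bar r)\in S\oplus R\ :\ s\equiv rw \bmod xS\},\qquad M=C\cap(\mathfrak a\oplus R).$$
The following sequences are exact. In each, the formula describes the surjection.
$$0\to I\xrightarrow{\ (-w/x,\ \iota)\ }S^2\to C\to0,\qquad (p,q)\mapsto(px+qw,\ \bar q),\tag{2}$$
$$0\to M\to C\to\mathfrak b/\mathfrak a\to0,\qquad (s,\bar r)\mapsto s+\mathfrak a,\tag{3}$$
$$0\to M\to\mathfrak a\oplus R\to\mathfrak b/xS\to0,\qquad (s,\bar r)\mapsto s-rw+xS.\tag{4}$$
Indeed, the map in (2) is onto by the definition of $C$, and it kills $(p,q)$ exactly when $q\in I$ and $p=-wq/x$. The maps in (3) and (4) are onto by (1), and have kernel $M$ by the definition of $M$. Sequence (4) is the required one, and $M\ne0$ because it contains $x\mathfrak a\oplus0$.

**Depth.** Since $\operatorname{depth}R=d-1$, the ideal $I$ is an MCM $S$-module by (F1). Hence $\mathfrak b/\mathfrak a\cong I^*$ is MCM by (F2).

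Now dualize (2). The resulting map $S^2\to I^*$ is onto by (1), so $\operatorname{Ext}^1_S(C,S)=0$. For $i\ge2$ we get $\operatorname{Ext}^i_S(C,S)\cong\operatorname{Ext}_S^{i-1}(I,S)=0$. So $C$ is MCM. By (3) and the depth lemma, $M$ is MCM. ∎

## 4. Proof of Theorem 1

Write $R=S/I$ with $S$ Gorenstein local of dimension $d$. To obtain such an $S$, localize a Gorenstein ring that maps onto $R$, and factor out a maximal regular sequence in the kernel. Put $K=\operatorname{Ext}^1_S(R,S)$, so that $K^\vee\cong H^{d-1}_{\mathfrak m}(R)$, and put $\bar R=R/\mathbf yR$.

**The module $K$ is cyclic.** The ring $\bar R\cong\omega_{\bar R}$ has depth at least $2$ by (F3), and $H^2_{\mathfrak m}(\bar R)\ne0$. Hence $\operatorname{depth}\bar R=2$ and $\operatorname{depth}R=d-1$.

If $y\in\mathfrak m$ is regular on a module $N$ of depth $t$, the long exact sequence of local cohomology gives $H^{t-1}_{\mathfrak m}(N/yN)\cong(0:_{H^t_{\mathfrak m}(N)}y)$. Applying this to each element of $\mathbf y$ in turn, we get
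$$k\cong H^2_{\mathfrak m}(\bar R)\cong(0:_{K^\vee}\mathbf y)\cong(K/\mathbf yK)^\vee .$$
So $K/\mathbf yK\cong k$. By Nakayama's lemma $K\cong R/J$, where $J=\operatorname{ann}_RK=\operatorname{ann}_RH^{d-1}_{\mathfrak m}(R)$. Moreover $J+\mathbf yR=\mathfrak m$.

**The element $x$.** The last equality says that $J$ maps onto the maximal ideal of $\bar R$. Since $\operatorname{depth}\bar R>0$, some $x\in J$ is regular on $\bar R$. Then $\mathbf y,x$ is a regular sequence in the local ring $R$, and therefore so is $x,\mathbf y$.

**The syzygy.** Let $x\in J$ be any nonzerodivisor of $R$. Since $\dim R/xR=d-1$, the preimage of $xR$ in $S$ lies in no associated prime of the Cohen–Macaulay ring $S$. By (F4), $x$ lifts to a nonzerodivisor of $S$. As $\omega_R\cong R$, Proposition 2 gives an exact sequence
$$0\longrightarrow M\longrightarrow R^2\longrightarrow\omega_{R/xR}\longrightarrow0$$
with $M$ an MCM $R$-module. The nonzerodivisor $x$ kills $\omega_{R/xR}$, so $M$ has rank $2$.

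Finally, $M\subseteq\mathfrak mR^2$. Otherwise a coordinate projection would map $M$ onto $R$, making $R$ a direct summand of $M$ and contradicting $\operatorname{depth}R=d-1$. So $M$ is the first syzygy in the minimal free resolution of $\omega_{R/xR}$. ∎

## 5. Remarks

**Generality.** The Buchsbaum hypothesis was not used, and the quasi-Gorenstein property of $\bar R$ was used only to get $\operatorname{depth}\bar R\ge2$. The last step of Section 4 applies to any quasi-Gorenstein quotient of a Gorenstein ring with depth $d-1$ and cyclic $K$. It therefore also proves [X2, Proposition 2.6].

**Existence alone.** Splicing (2) and (3) shows that $M$ is the middle homology of the complex
$$0\longrightarrow I\xrightarrow{\ \alpha\ }S^2\xrightarrow{\ \beta\ }I^*\longrightarrow0,\qquad \alpha(i)=(-\varphi(i),\,i),\quad\beta(p,q)=p\iota+q\varphi,\tag{5}$$
where $\varphi=w/x$. If one wants only the existence of an MCM module, then $x$ can be dropped and the argument becomes shorter still.

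**Theorem 3 (Kawasaki for $d\geq 3$ [Kaw]; Xie [X2]).** *Let $R=S/I$, where $S$ is Gorenstein local and $\dim R=\dim S=d$. If $\operatorname{depth}R=d-1$ and $\operatorname{Ext}^1_S(R,S)$ is cyclic, then $R$ has an MCM module.*

*Proof.* Choose $\varphi$ with $I^*=S\iota+S\varphi$. Then (5) is a complex, since $i\varphi(j)=j\varphi(i)$ for $i,j\in I$. The modules $I$ and $I^*$ are MCM, $\alpha$ is injective, and both $\alpha^*$ and $\beta$ are onto. So $\operatorname{coker}\alpha$ is MCM by (F2), and $H=\ker(\operatorname{coker}\alpha\to I^*)$ has depth at least $d$ by (F1). The module $H$ is nonzero because $(0:_SI)\oplus0$ embeds in it. It is an $R$-module because $i\,(p,q)=\alpha(qi)$ whenever $\beta(p,q)=0$ and $i\in I$. ∎
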